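\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\Ran{\operatorname{Ran}}
\def\Im{\operatorname{Im}}
\def\Dom{\operatorname{Dom}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\title{Persistence of degenerate embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent We determine which small perturbations of a self-adjoint operator preserve an embedded eigenvalue of any finite multiplicity $n$. Suppose that the reduced resolvent has $C^k$ boundary values, $k\ge1$. Then the perturbed eigenvalues are exactly those eigenvalues of a self-adjoint $n\times n$ matrix $A$ which have an eigenvector annihilated by a second matrix $B$, where $A$ and $B$ are $C^k$ functions of the perturbation. For real operators with continuous spectrum of multiplicity $m<\infty$, and under a transversality condition, the perturbations which keep an eigenvalue form a set locally $C^k$ diffeomorphic to the product of a Banach space and an explicit cone of codimension $m$. This smoothness is optimal. For $m=\infty$ we give both a positive result and a counterexample.
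\end{abstract}

\section{Introduction}
An embedded eigenvalue survives a perturbation only if the perturbed state does not radiate into the continuum. Generic perturbations violate this requirement, as Fermi's Golden Rule predicts; see \cite{AHS}. The exceptional perturbations nevertheless form a large set, and in several cases this set is a manifold. An early instance is the Wigner--von Neumann potential, treated in \cite{CHM}.

The general result in this direction is due to Agmon, Herbst and Maad Sasane \cite[Theorem 1]{AHM}. They consider a simple eigenvalue of a real operator, lying in continuous spectrum of multiplicity $m<\infty$. If the reduced resolvent has $C^k$ boundary values and there are enough perturbations, those which keep the eigenvalue form a $C^k$ manifold of codimension $m$. For an eigenvalue of multiplicity $n\ge2$ they construct a manifold of codimension $m+n-1$ inside the set of such perturbations, and they leave the structure of the whole set open. Manifold theorems have also been proved by spatial dynamics, for ODE systems \cite{MP,MT}, for magnetic operators on a cylinder \cite{LM,JMT}, and for the planar bilaplacian \cite{DMS}, where $m=\infty$. We know of no description of the whole set for a degenerate eigenvalue.

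In this article we give such a description. There is a finite dimensional model in which the answer is evident. If $n$ levels are described by a self-adjoint matrix $A$ and are coupled to the continuum by a matrix $B$, a bound state is an eigenvector of $A$ in the kernel of $B$. For $n=2$, $m=1$ this is the mechanism of Friedrich and Wintgen \cite{FW}, and in control theory it is the Hautus test for an unobservable eigenvalue \cite{Ha}. Theorem \ref{T:main} says that this model is exact for suitable $C^k$ functions $A$ and $B$ of the perturbation. It needs no assumption on $m$, on the size of the space of perturbations, or on reality. Theorem \ref{T:normal} adds a transversality condition and gives a $C^k$ normal form for the persistence set, together with the codimension of each pattern of surviving multiplicities. For real operators with $n=1$ and $m<\infty$ it is the theorem of \cite{AHM}.

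Section \ref{S:main} contains the statements. In Section \ref{S:prel} a Feshbach type reduction, of the kind used in \cite{AHS,AHM}, leads to an overdetermined matrix eigenvalue problem which is nonlinear in the spectral parameter. The main task is to make it linear without losing a derivative. In Section \ref{S:division} we prove a division theorem, by induction on $n$ and a Whitney decomposition \cite{Wh}. In Section \ref{S:proofs} we integrate it by the homotopy method of Mather \cite{Ma}. The closest earlier results on this matrix problem are Dencker's preparation theorems for smooth square systems \cite{De93,De26}. In particular, \cite{De26} linearizes a self-adjoint $C^\infty$ system, which corresponds to the case where $B$ is absent.

In Section \ref{S:applications} we settle the example on a cylinder left open in \cite{AHM}. Section \ref{S:sharp} shows that $C^k$ cannot be improved to $C^{k+1}$ and that $k\ge1$ is necessary. In Section \ref{S:infinite} we apply Theorem \ref{T:normal} in a case where $m=\infty$, and we show that the theorem of \cite{AHM} becomes false if finiteness of $m$ is simply dropped.

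\section{Assumptions and results for an eigenvalue of any finite multiplicity}\label{S:main}
We use the framework of \cite{AHM}, with one fixed value of the index $s$. Thus $\HH_s\subset\HH\subset\HH_{-s}$ are Hilbert spaces with continuous dense inclusions. The inner product $\langle\cdot,\cdot\rangle$ of $\HH$, linear in the second variable, identifies $\HH_{-s}$ with the dual of $\HH_s$. The perturbations belong to a real Banach space $X$, continuously included in $\mathcal L(\HH_{-s},\HH_s)$, whose elements are self-adjoint on $\HH$. We assume:
\begin{enumerate}
\item[(H1)] $H$ is a self-adjoint operator in $\HH$.
\item[(H2)] $\lambda_0$ is an eigenvalue of $H$ of multiplicity $n<\infty$, and its eigenspace $E$ lies in $\HH_s$.
\end{enumerate}
Let $P_0$ be the orthogonal projection onto $E$, and put $\overline H=H+P_0$.
\begin{enumerate}
\item[$\text{(H3)}_k$] For $\lambda$ near $\lambda_0$ the norm limits $(\overline H-\lambda\mp i0)^{-1}$ exist in $\mathcal L(\HH_s,\HH_{-s})$ and are $C^k$ functions of $\lambda$. Here $k<\infty$.
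\end{enumerate}
The reduced resolvent $R(z)=(I-P_0)(H-z)^{-1}$ differs from $(\overline H-z)^{-1}$ by $(\lambda_0+1-z)^{-1}P_0$, so it has the same property. We define symmetric operators $G(\lambda)$ and $\delta(\lambda)$ by
\[
 R(\lambda\pm i0)=G(\lambda)\pm i\pi\delta(\lambda).
\]

Two cases will be treated together. In the \emph{real case}, which is that of \cite{AHM}, an antiunitary involution of $\HH$, bounded on $\HH_{\pm s}$, commutes with $H$ and with every $W\in X$. It then commutes with $G$ and $\delta$, and we replace all spaces by their real subspaces, which does not affect multiplicities. We put $\mathbb F=\mathbb R$ and $\beta=1$. In the \emph{complex case} no involution is given, and we put $\mathbb F=\mathbb C$ and $\beta=2$.

Let $\mathcal K$ be a closed subspace of $\HH_s$ containing the range of every $W\in X$, and let $\YY$ be a Hilbert space over $\mathbb F$. A \emph{channel map} is a $C^k$ function $T$, defined near $\lambda_0$ and with values in $\mathcal L(\mathcal K,\YY)$, such that
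\[
 \ker T(\lambda)=\mathcal K\cap\ker\delta(\lambda).
\]
One always exists, namely $T=\delta$ with $\mathcal K=\HH_s$ and $\YY=\HH_{-s}$. A better choice is available under the following assumption.
\begin{enumerate}
\item[(H4)] The multiplicity of the continuous spectrum, $\dim\Ran\delta(\lambda)$, equals $m<\infty$ for all $\lambda$ near $\lambda_0$.
\end{enumerate}
Choose $g_1,\dots,g_m\in\HH_s$ such that the vectors $\delta(\lambda_0)g_j$ are linearly independent. For $\lambda$ near $\lambda_0$ the vectors $\delta(\lambda)g_j$ then span $\Ran\delta(\lambda)$, and so
\begin{equation}\label{E:T}
 T(\lambda)\phi=\bigl(\langle\delta(\lambda)g_j,\phi\rangle\bigr)_{j=1}^m
\end{equation}
is a channel map with $\YY=\mathbb F^m$. Whenever (H4) holds we use this one.

Let $\Sym(E)$ denote the self-adjoint operators on $E$, and let
\[
 \VV=\VV(E,\YY)=\Sym(E)\times\mathcal L(E,\YY).
\]
We regard $v=(A,B)\in\VV$ as an operator from $E$ to $E\oplus\YY$. The Hilbert--Schmidt norm $|v|$ makes $\VV$ a real Hilbert space. We call $\lambda$ an \emph{unobservable eigenvalue} of $v$ if $\ker(A-\lambda)\cap\ker B\ne\{0\}$, and the dimension of this space is its multiplicity.

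\begin{Thm}\label{T:main}
Suppose that (H1), (H2) and $\text{(H3)}_k$ hold with $k\ge1$, and let $T$ be a channel map. Let $J$ be a sufficiently small compact interval centered at $\lambda_0$. Then there are a neighborhood $\OO$ of $0$ in $X$ and a $C^k$ map $(A,B):\OO\to\VV$ such that
\[
 A(W)=\lambda_0+P_0WP_0+O(\|W\|^2),\qquad B(W)=T(\lambda_0)WP_0+O(\|W\|^2),
\]
and such that for all $W\in\OO$ and $\lambda\in J$,
\begin{equation}\label{E:main}
 \dim\ker(H+W-\lambda)=\dim\bigl(\ker(A(W)-\lambda)\cap\ker B(W)\bigr).
\end{equation}
\end{Thm}

Let $\MM$ be the set of $W\in X$ for which $H+W$ has an eigenvalue in $J$. Let $\nu=(n_1,\dots,n_r)$ be a nonempty unordered list of positive integers with sum at most $n$. We write $\MM_\nu$ for the set of $W$ such that $H+W$ has exactly $r$ distinct eigenvalues in $J$, with multiplicities $n_1,\dots,n_r$.

The corresponding model sets lie in $\VV^\circ=\{(A,B)\in\VV;\ \tr A=0\}$. Let $\Sigma\subset\VV^\circ$ consist of the pairs which have an unobservable eigenvalue. Let $\Sigma_\nu$ consist of those whose unobservable eigenvalues have the list of multiplicities $\nu$. These sets are cones, and they depend only on $n$, $\YY$ and $\mathbb F$. We write $v^\circ$ for the orthogonal projection of $v\in\VV$ onto $\VV^\circ$. The transversality condition is:
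\begin{enumerate}
\item[(H5$^*$)] The linear map $\Lambda:X\to\VV^\circ$, $\Lambda W=(P_0WP_0,\,T(\lambda_0)WP_0)^\circ$, has a bounded right inverse.
\end{enumerate}
Under (H4) this just says that $\Lambda$ is onto. If moreover $n=1$ and we are in the real case, it says that the vectors $\delta(\lambda_0)Wu$, $u\in E$, span $\Ran\delta(\lambda_0)$, which is condition (H5) of \cite{AHM}. For $n\ge2$ it is the analogue of the transversality hypothesis of Arnold and Colin de Verdi\`ere for isolated eigenvalues \cite{Ar,CdV}, and it differs from condition (H5') of \cite{AHM}. When it fails, Theorem \ref{T:main} still identifies $\MM$ near $0$ as the inverse image of $\Sigma$ under a $C^k$ map, but we claim no normal form.

\begin{Thm}\label{T:normal}
In addition to the hypotheses of Theorem \ref{T:main}, suppose that (H5$^*$) holds, and let $m=\dim\YY$, $1\le m\le\infty$. Then there is a $C^k$ diffeomorphism of a neighborhood $\OO$ of $0\in X$ onto a neighborhood of $0\in\VV^\circ\times\ker\Lambda$, taking $0$ to $0$, under which $\MM$ corresponds to $\Sigma\times\ker\Lambda$ and every $\MM_\nu$ corresponds to $\Sigma_\nu\times\ker\Lambda$. Moreover:
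\begin{enumerate}
\item[(i)] Each $\MM_\nu\cap\OO$ is a $C^k$ submanifold with $0$ in its closure, of codimension
\begin{equation}\label{E:codim}
 \sum_{i=1}^r\Bigl(\beta mn_i+n_i-1+\tfrac12\beta n_i(n_i-1)\Bigr).
\end{equation}
\item[(ii)] The manifold $\MM_{(1)}\cap\OO$, of codimension $\beta m$, is open and dense in $\MM\cap\OO$.
\item[(iii)] If $n\ge2$, there is no neighborhood of $0$ in which $\MM$ is a $C^1$ submanifold.
\end{enumerate}
\end{Thm}

\section{Some preparatory lemmas}\label{S:prel}
In Sections \ref{S:prel} to \ref{S:proofs} we take $\lambda_0=0$ and $k\ge1$. We let $J\subset(-1,1)$ be a compact interval centered at $0$, near which $\text{(H3)}_k$ holds and $T$ is defined. We write
\[
 \ell(\lambda)=(\lambda I,0)\in\VV,
\]
so that $\lambda$ is an unobservable eigenvalue of $v$ precisely when $\ell(\lambda)-v$ has a nontrivial kernel.

\begin{Lem}\label{L:solve}
Let $\lambda\in J$ and $\phi\in\HH_s$. The equation $(H-\lambda)\psi=(I-P_0)\phi$ has a solution $\psi\in\Dom H$ with $P_0\psi=0$ if and only if $\delta(\lambda)\phi=0$. In that case $\psi=G(\lambda)\phi$.
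\end{Lem}
\begin{proof}
By $\text{(H3)}_0$ and the density of $\HH_s$, the operator $\overline H$ has no eigenvalue in $J$. Hence $\epsilon R(\lambda\pm i\epsilon)\to0$ strongly. If $\psi$ is a solution, then
\[
 R(\lambda\pm i\epsilon)\phi=\psi\pm i\epsilon R(\lambda\pm i\epsilon)\psi\to\psi ,
\]
so $\delta(\lambda)\phi=0$ and $\psi=G(\lambda)\phi$.

For the converse we use \cite[Lemma 1]{AHM}. It states that under $\text{(H3)}_k$ the $\lambda$-derivatives of order at most $k$ of $(\overline H-\lambda\mp i\epsilon)^{-1}$ converge in $\mathcal L(\HH_s,\HH_{-s})$, locally uniformly in $\lambda$, to those of the boundary values. Thus $F(z)=\langle\phi,R(z)\phi\rangle$ has a bounded derivative on $\{\lambda+i\epsilon;\ 0<\epsilon\le1\}$. If $\delta(\lambda)\phi=0$, then $\Im F(\lambda+i0)=0$, and so
\[
 \|R(\lambda+i\epsilon)\phi\|_{\HH}^2=\epsilon^{-1}\Im F(\lambda+i\epsilon)
\]
is bounded. Any weak limit point of $R(\lambda+i\epsilon)\phi$ as $\epsilon\downarrow0$ is a solution.
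\end{proof}

For small $W$ and $\lambda\in J$ put
\[
 W_\lambda=W(I+G(\lambda)W)^{-1},\qquad g_W(\lambda)=\bigl(P_0W_\lambda P_0,\;T(\lambda)W_\lambda P_0\bigr).
\]
The Neumann series converges in $C^k(J;\mathcal L(\HH_{-s}))$ and shows that $W_\lambda$ is symmetric. Hence $W\mapsto g_W$ is a smooth map into $C^k(J;\VV)$, and
\begin{equation}\label{E:gW}
 g_W(0)=(P_0WP_0,\,T(0)WP_0)+O(\|W\|^2).
\end{equation}

\begin{Prop}\label{P:feshbach}
For small $W$ and all $\lambda\in J$, the projection $P_0$ is an isomorphism from $\ker(H+W-\lambda)$ onto $\ker(\ell(\lambda)-g_W(\lambda))$.
\end{Prop}
\begin{proof}
With $u=P_0\psi$, the equation $(H+W-\lambda)\psi=0$ splits into
\[
 \lambda u=P_0W\psi,\qquad (H-\lambda)(\psi-u)=-(I-P_0)W\psi .
\]
By Lemma \ref{L:solve}, the second equation implies $T(\lambda)W\psi=0$ and $\psi=(I+G(\lambda)W)^{-1}u$. So $u$ determines $\psi$, we have $W\psi=W_\lambda u$, and $u\in\ker(\ell(\lambda)-g_W(\lambda))$.

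Conversely, for $u$ in this kernel define $\psi=(I+G(\lambda)W)^{-1}u\in\HH_{-s}$. Then $\delta(\lambda)W\psi=0$. By Lemma \ref{L:solve}, $\psi-u=-G(\lambda)W\psi$ lies in $\Dom H\cap\ker P_0$, and both equations hold.
\end{proof}

The remaining lemmas of this section are linear algebra. For $v\in\VV$ put
\[
 \TT(v)=\{w\in\VV;\ w(\ker v)\subset\Ran v\}.
\]
This is a linear subspace of $\VV$. It equals $\VV$ if $v$ is injective, and $\TT(0)=\{0\}$. The next lemma is a Schur complement formula which keeps the first component self-adjoint.

\begin{Lem}\label{L:schur}
Let $v_*\in\VV$ and $N=\ker v_*$. Then $N\perp\Ran v_*$. Let $\YY_*$ be the orthogonal complement of $N\oplus\Ran v_*$ in $E\oplus\YY$, and let $\pi_N$, $\pi_*$ be the orthogonal projections onto $N$, $\YY_*$. There is a smooth map $S$ from a neighborhood of $v_*$ to $\VV(N,\YY_*)$ such that:
\begin{enumerate}
\item[(i)] $\dim\ker v=\dim\ker S(v)$;
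\item[(ii)] $w\in\TT(v)$ if and only if $S'(v)w\in\TT(S(v))$;
\item[(iii)] $S(v_*+\ell(t))=(tI_N,0)$ for small $t$, and $S'(v_*)w=(\pi_Nw|_N,\pi_*w|_N)$.
\end{enumerate}
Composition with $S$ is a smooth operation on $C^k$ functions of $\lambda$.
\end{Lem}
\begin{proof}
The first component of $v_*$ is self-adjoint and vanishes on $N$, so $N\perp\Ran v_*$. Let $\pi$ be the orthogonal projection onto $\Ran v_*$. For $v=(L,B)$ near $v_*$, the restriction of $\pi v$ to $E\ominus N$ is an isomorphism onto $\Ran v_*$. Put
\[
 \kappa=-(\pi v|_{E\ominus N})^{-1}\pi v|_N,\qquad \iota=I_N+\kappa,\qquad S(v)=(\iota^*L\iota,\;\pi_*v\iota).
\]
Only products, adjoints and inverses occur, which gives the smoothness assertions.

The map $\iota$ is an isomorphism from $N$ onto $\ker(\pi v)$, so $v\iota$ takes values in $N\oplus\YY_*$. Regarding $\kappa$ as a map into $E\oplus\YY$, we have $\kappa^*N=0$ and hence $\iota^*L\iota=\pi_Nv\iota+\kappa^*\pi_*v\iota$. Therefore
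\begin{equation}\label{E:schur}
 v\iota=\Gamma S(v),
\end{equation}
where $\Gamma(a,b)=(a-\kappa^*b,b)$ is an automorphism of $N\oplus\YY_*$. It follows that $\ker v=\iota\ker S(v)$, which proves (i), and that
\[
 \Ran v\cap(N\oplus\YY_*)=v(\ker\pi v)=\Gamma\Ran S(v).
\]
Differentiate \eqref{E:schur} in the direction $w$ and apply the result to $u\in\ker S(v)$. This gives $w\iota u-\Gamma(S'(v)w)u\in\Ran v$. Hence $w\iota u\in\Ran v$ if and only if $(S'(v)w)u\in\Ran S(v)$, which is (ii).

Finally, $\kappa=0$ at $v_*+\ell(t)$. Together with $v_*|_N=0$ and $\pi_*v_*=0$ this gives (iii).
\end{proof}

\begin{Lem}\label{L:onto}
Let $\lambda_1,\dots,\lambda_r$ be the distinct unobservable eigenvalues of $v_*\in\VV$. Let $N_i$, $\YY_i$, $S_i$ be given by Lemma \ref{L:schur} at the point $v_i=\ell(\lambda_i)-v_*$. Then $\dim\YY_i=\dim\YY$, and $w\mapsto(S_i'(v_i)w)_{i=1}^r$ maps $\VV$ onto $\bigoplus_i\VV(N_i,\YY_i)$.
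\end{Lem}
\begin{proof}
The first claim holds because $\dim N_i+\dim\Ran v_i=n$. The spaces $N_i$ are mutually orthogonal; let $U$ be their sum. For $j\ne i$ the operator $v_i$ acts on $N_j$ as the scalar $\lambda_i-\lambda_j$. Hence $N_j\subset\Ran v_i$, and so $\YY_i\perp U$. Given $(a_i,b_i)\in\VV(N_i,\YY_i)$, define $w:U\to E\oplus\YY$ by $w|_{N_i}=a_i+b_i$. Its compression to $U$ is $\bigoplus a_i$, which is self-adjoint. Thus $w$ extends to an element of $\VV$, and $S_i'(v_i)w=(a_i,b_i)$.
\end{proof}

\section{The condition $h(\lambda)-\rho\in\TT(f(\lambda))$}\label{S:division}
Let $\mathcal C=C^k(J;\VV)$, normed by the largest of the supremum norms of the derivatives of order at most $k$. A \emph{remainder map} on an open set $\UU\subset\mathcal C$ is a $C^k$ map $\rho:\UU\times\mathcal C\to\VV$, linear in the second variable, such that
\begin{equation}\label{E:rem}
 h(\lambda)-\rho(f,h)\in\TT(f(\lambda))\qquad\text{for all }f\in\UU,\ h\in\mathcal C,\ \lambda\in J.
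\end{equation}
Since $\TT(0)=\{0\}$, any remainder map satisfies
\begin{equation}\label{E:forced}
 \rho(f,h)=h(\mu)\qquad\text{if }f(\mu)=0 .
\end{equation}
We call $\rho$ \emph{bounded} if $\|\partial_f^j\rho(f,h)\|\le C\|h\|$ for $f\in\UU$ and $0\le j\le k$. By continuity at $h=0$ and linearity, every remainder map is bounded in a neighborhood of any given $f$.

\begin{Prop}\label{P:division}
For every finite dimensional $E$, every Hilbert space $\YY$ and every compact interval $J$ centered at $0$, there is a remainder map on a neighborhood of $\ell$.
\end{Prop}

The proof is by induction on $n=\dim E$. We divide Taylor polynomials exactly, and we remove the error after a rescaling which lowers the dimension of the kernels. These two steps are prepared in Lemmas \ref{L:analytic} and \ref{L:lower}.

For $v=(L,B)$ and $\xi=(Y,Z)$ in $\VV$, define the bilinear product
\[
 v\diamond\xi=\bigl(\tfrac12(LY+YL),\;\tfrac12BY+ZL\bigr)\in\VV .
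\]
For $u\in\ker v$ we have $(v\diamond\xi)u=\frac12vYu$. Hence
\begin{equation}\label{E:diamond}
 v\diamond\xi\in\TT(v),\qquad \ell(\lambda)\diamond\xi=\lambda\xi .
\end{equation}
Let $\mathcal A$ be the Banach space of power series $\sum a_j\lambda^j$ with $a_j\in\VV$ and $\sum2^j|a_j|<\infty$. The map $(w,\xi)\mapsto w+f\diamond\xi$ is an isomorphism from $\VV\times\mathcal A$ onto $\mathcal A$ when $f=\ell$. It therefore remains one for $f$ in a small ball $\mathcal B\subset\mathcal A$ about $\ell$. Thus every $h\in\mathcal A$ has a unique decomposition
\begin{equation}\label{E:weier}
 h=\rho_0(f)h+f\diamond q(f)h,\qquad \rho_0(f)h\in\VV,\quad q(f)h\in\mathcal A.
\end{equation}
If $\mathcal B$ is small enough, the operators $\rho_0(f)$ and $q(f)$ are smooth in $f$, with each derivative bounded on $\mathcal B$.

\begin{Lem}\label{L:analytic}
If $\mathcal B$ is small enough, then for $f\in\mathcal B$, $g\in\mathcal A$, $t\in[-1,1]$ and $0\le i,j\le k$,
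\[
 \bigl\|\partial_f^j\rho_0(f)\bigl[(\lambda-t)^ig\bigr]\bigr\|\le C\,|f(t)|^{\max(i-j,0)}\|g\|_{\mathcal A}.
\]
\end{Lem}
\begin{proof}
Write $f=f(t)+(\lambda-t)f_1$. The linear map $f\mapsto f_1$ has norm at most $1$ on $\mathcal A$, and it takes $\ell$ to $(I,0)$. So $g\mapsto f_1\diamond g$ has an inverse $M_f$ on $\mathcal A$, with bounded derivatives in $f$. Put $D_fg=-f(t)\diamond M_fg$. Then $(\lambda-t)g=f\diamond M_fg+D_fg$. Since $\rho_0(f)$ annihilates $f\diamond\mathcal A$, iteration gives
\[
 \rho_0(f)\bigl[(\lambda-t)^ig\bigr]=\rho_0(f)(D_f)^ig .
\]
Now $\|D_f\|\le C|f(t)|$, and the derivatives of $D_f$ are bounded. The Leibniz rule gives the estimate.
\end{proof}

Let $\mathcal Q=\{v+\ell(t);\ v\in\VV^\circ,\ \frac12\le|v|\le2,\ |t|\le1\}$.

\begin{Lem}\label{L:lower}
Suppose that Proposition \ref{P:division} holds in all dimensions less than $n$. Then for some $\epsilon_1>0$ there is a bounded remainder map $\rho_1$ on the $\epsilon_1$-neighborhood of $\ell-\mathcal Q$ in $C^k([-5,5];\VV)$.
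\end{Lem}
\begin{proof}
We first construct a remainder map near one point $f_*=\ell-v_*$, $v_*\in\mathcal Q$, using the notation of Lemma \ref{L:onto}. The $\lambda_i$ lie in $[-3,3]$, and $\dim N_i<n$ because $v_*^\circ\ne0$. Choose small disjoint compact intervals $J_i$ centered at the $\lambda_i$. For $f$ near $f_*$, the operator $f(\lambda)$ is injective outside these intervals, so \eqref{E:rem} imposes no condition there. If $r=0$ we may therefore take $\rho=0$.

On $J_i$ we have $S_i(f_*(\lambda))=((\lambda-\lambda_i)I,0)$. The induction hypothesis gives a remainder map $\rho^{(i)}$ near this function. Put
\[
 \Xi(f,h)=\Bigl(\rho^{(i)}\bigl(S_i(f),\,S_i'(f)h\bigr)\Bigr)_{i=1}^r .
\]
This map is $C^k$ and linear in $h$. By Lemma \ref{L:schur}(ii), $\Xi(f,h)=0$ implies $h(\lambda)\in\TT(f(\lambda))$ for all $\lambda$. For a constant $w\in\VV$, \eqref{E:forced} gives $\Xi(f_*,w)=(S_i'(v_i)w)_i$. By Lemma \ref{L:onto}, this map of $w$ has a bounded right inverse $\Theta$.

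For $f$ near $f_*$ the operator $y\mapsto\Xi(f,\Theta y)$ is close to the identity. So the equation $\Xi(f,h-\Theta y)=0$ has a unique solution $y(f,h)$. It is linear in $h$, and it is $C^k$ by the implicit function theorem. Thus $\Theta y$ is a remainder map near $f_*$, and we may assume that it is bounded.

We now glue these maps. As $\mathcal Q$ is not compact when $\dim\YY=\infty$, we use the finite dimensional quantity $\gamma(A,B)=(A,B^*B)$. The set $\gamma(\mathcal Q)$ is compact. For a function $f$ write $v_f=-f(0)$. We claim that for each $v_*=(A_*,B_*)\in\mathcal Q$ there are an $\epsilon_*>0$ and a bounded remainder map on
\[
 \UU_*=\{f;\ \|f-\ell+v_f\|<\epsilon_*,\ |\gamma(v_f)-\gamma(v_*)|<\epsilon_*\}.
\]
Let $E_1=E\ominus\ker B_*$. For $f\in\UU_*$ write $v_f=(A,B)$ and $B_1=B|_{E_1}$. The isometry $V=B_1(B_1^*B_1)^{-1/2}$ from $E_1$ to $\YY$ is smooth in $f$, with bounded derivatives. So is the unitary involution
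\[
 O_f=\begin{pmatrix}0&V^*\\ V&I-VV^*\end{pmatrix}\quad\text{of }\widetilde\YY=E_1\oplus\YY .
\]
We regard $\YY$ as a subspace of $\widetilde\YY$, and let $O_f$ act on the second component of elements of $\VV(E,\widetilde\YY)$. On $E_1$ we have $O_fB=((B_1^*B_1)^{1/2},0)$, while $B$ has norm at most $\epsilon_*^{1/2}$ on $\ker B_*$. Hence, for small $\epsilon_*$, the function $O_ff$ is uniformly close to the single function $\ell-(A_*,\widetilde B_*)$, where $\widetilde B_*=((B_*^*B_*)^{1/2},0)$.

The first part of the proof, applied with $\widetilde\YY$, gives a bounded remainder map $\tilde\rho$ near that function. Let $\Pi$ be the orthogonal projection of $E\oplus\widetilde\YY$ onto $E\oplus\YY$, and set
\[
 \rho(f,h)=\Pi O_f\,\tilde\rho(O_ff,O_fh).
\]
If $u\in\ker f(\lambda)$, then $(O_fh(\lambda)-\tilde\rho)u\in\Ran O_ff(\lambda)$. Applying $\Pi O_f$ gives \eqref{E:rem}, which proves the claim.

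Finitely many of the balls with center $\gamma(v_*)$ and radius $\epsilon_*$ cover $\gamma(\mathcal Q)$. Since $\TT(v)$ is a linear space, the corresponding remainder maps can be combined by a smooth partition of unity in the variable $\gamma(v_f)$. This gives $\rho_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:division}]
Replacing $f(\lambda)$ by $f(c\lambda)/c$, we may take $J=[-1,1]$. Let $\UU=\{f;\ \|f-\ell\|<\epsilon\}$ with $\epsilon$ small. For $f=(L,B)\in\UU$ the function $\tr L$ has a unique zero $\mu=\mu(f)$. Put $r=r(f)=|f(\mu)|$. Both $\mu$ and $r$ are $O(\epsilon)$.

The evaluation map $(\lambda,f)\mapsto f(\lambda)$ is $C^k$ on $(-1,1)\times\mathcal C$, with derivatives bounded on bounded sets. Hence $\mu(f)$ and $f(\mu(f))\in\VV^\circ$ are $C^k$ functions of $f$ with bounded derivatives. Moreover,
\begin{equation}\label{E:inj}
 \|f(\lambda)u\|\ge\bigl((1-\epsilon)|\lambda-\mu|-r\bigr)\|u\|,
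\end{equation}
so $f(\lambda)$ is injective when $|\lambda-\mu|>2r$.

If $n=1$, then $f(\lambda)$ is injective for all $\lambda\ne\mu$, and $\rho(f,h)=h(\mu(f))$ is a remainder map. Let $n\ge2$, and assume the proposition in lower dimensions. Put $\mathcal D=\{f\in\UU;\ r(f)=0\}$. Adding a constant $w\in\VV^\circ$ to $f$ leaves $\mu$ fixed and adds $w$ to $f(\mu)$. So $\mathcal D$ is a closed $C^k$ submanifold of $\UU$ of positive codimension. For $f\in\mathcal D$ we define $\rho(f,h)=h(\mu(f))$, which satisfies \eqref{E:rem} by \eqref{E:inj}.

\medskip\noindent\emph{Definition of $\rho$ outside $\mathcal D$.}
Choose $\chi\in C_0^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi(x-i)=1$. For $Q=(i,j)\in\mathbb Z^2$ let $r_Q=2^{-j}$, $\mu_Q=ir_Q$, and
\begin{align*}
 \chi_Q(f)&=\chi\bigl(\mu(f)/r_Q-i\bigr)\,\chi\bigl(\log_2r(f)+j\bigr),\\
 \Omega_Q&=\{f\in\UU;\ |\mu(f)-\mu_Q|<r_Q,\ r_Q/2<r(f)<2r_Q\}.
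\end{align*}
Only those $Q$ with $\Omega_Q\ne\emptyset$ are used. The $\chi_Q$ form a locally finite partition of unity on $\UU\setminus\mathcal D$, subordinate to the $\Omega_Q$. Each point lies in at most four of these sets, and
\begin{equation}\label{E:chi}
 \|D^l\chi_Q\|\le Cr_Q^{-l},\qquad 0\le l\le k .
\end{equation}
Put $(\sigma_Qf)(x)=f(\mu_Q+r_Qx)$ for $|x|\le5$. For $f\in\Omega_Q$ the constant $w=r_Q^{-1}(f(\mu)+\ell(\mu_Q-\mu))$ belongs to $\mathcal Q=-\mathcal Q$, and
\[
 r_Q^{-1}\sigma_Qf(x)-\ell(x)-w=r_Q^{-1}\bigl[(f-\ell)(\mu_Q+r_Qx)-(f-\ell)(\mu)\bigr].
\]
The right hand side has $C^k$ norm at most $6\epsilon$. So, for small $\epsilon$, the function $r_Q^{-1}\sigma_Qf$ lies in the domain of the map $\rho_1$ of Lemma \ref{L:lower}.

For $t\in J$ let $\tau_t:\mathcal C\to\mathcal A$ assign to a function its Taylor polynomial of order $k$ at $t$. These operators are uniformly bounded and fix $\ell$. Hence $\tau_tf\in\mathcal B$ for $f\in\UU$, if $\epsilon$ is small. For $p=(f,h)$ put
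\[
 a_t(p)=\rho_0(\tau_tf)\tau_th,\qquad \xi_t(p)=q(\tau_tf)\tau_th .
\]
By \eqref{E:weier},
\begin{equation}\label{E:error}
 e_t(p):=h-a_t(p)-f\diamond\xi_t(p)=(h-\tau_th)-(f-\tau_tf)\diamond\xi_t(p).
\end{equation}
For $f\in\Omega_Q$ let $b_Q(p)=\rho_1\bigl(r_Q^{-1}\sigma_Qf,\;\sigma_Qe_{\mu_Q}(p)\bigr)$. By \eqref{E:diamond} and \eqref{E:error}, the constant $a_{\mu_Q}+b_Q$ satisfies \eqref{E:rem} for $|\lambda-\mu_Q|\le5r_Q$. It also does so for all other $\lambda$, where $f(\lambda)$ is injective. We define
\[
 \rho=\sum_Q\chi_Q\,(a_{\mu_Q}+b_Q)\qquad\text{on }(\UU\setminus\mathcal D)\times\mathcal C .
\]
Then $\rho$ is linear in $h$, satisfies \eqref{E:rem}, and is $C^k$ outside $\mathcal D\times\mathcal C$.

\medskip\noindent\emph{Smoothness across $\mathcal D$.}
Fix $p_0=(f_0,h_0)$ with $f_0\in\mathcal D$, and put $\mu_0=\mu(f_0)$. Let $p=(f,h)\to p_0$ with $f\notin\mathcal D$. Let $Q$, $Q'$ be any indices with $f\in\Omega_Q\cap\Omega_{Q'}$, and write $t=\mu_Q$, $t'=\mu_{Q'}$. Then $r=r(f)\to0$, $t\to\mu_0$ and $|t-t'|<4r$. Since $p\to p_0$ in $C^k$, the oscillation of $p^{(k)}$ on intervals of length $O(r)$ tends to zero. Let $D$ denote differentiation in $p$, with $Q$ and $Q'$ held fixed. We claim that for $0\le j\le k$,
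\begin{align}
 D^jb_Q(p)&=o(r^{k-j}),\label{E:a}\\
 D^j(a_t-a_{t'})(p)&=o(r^{k-j}),\label{E:b}\\
 D^ja_t(p)&\to D^ja_{\mu_0}(p_0).\label{E:c}
\end{align}

Consider the linear map $p\mapsto\sigma_Q(p-\tau_tp)$, with values in $C^k([-5,5])$. By Taylor's formula its norm is $O(r^k)$ and its value at $p$ is $o(r^k)$. The derivatives of $\sigma_Q\xi_t$ are bounded. So \eqref{E:error} gives $D^l\sigma_Qe_t(p)=o(r^{k-l})$ for $0\le l\le k$. The operator $r_Q^{-1}\sigma_Q$ has norm $O(r^{-1})$, and $\rho_1$ is bounded and linear in its second variable. Hence $D^jb_Q(p)$ is a sum of terms of size $O(r^{-(j-l)})\,o(r^{k-l})$, $0\le l\le j$. This proves \eqref{E:a}.

Next, subtract the identities \eqref{E:weier} which define $a_t$ and $a_{t'}$. This gives
\[
 a_t-a_{t'}=\rho_0(\tau_tf)\Bigl[(\tau_t-\tau_{t'})h-\bigl((\tau_t-\tau_{t'})f\bigr)\diamond\xi_{t'}\Bigr].
\]
We have $(\tau_t-\tau_{t'})p=\sum_{i=0}^kc_i(p)(\lambda-t)^i$, where $c_i(p)=(p-\tau_{t'}p)^{(i)}(t)/i!$. The linear map $c_i$ has norm $O(r^{k-i})$, and $c_i(p)=o(r^{k-i})$. The expression in square brackets is therefore $\sum_i(\lambda-t)^ig_i(p)$, where, in the norm of $\mathcal A$,
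\[
 g_i(p)=o(r^{k-i}),\qquad D^lg_i(p)=O(r^{k-i})\quad(l\ge1).
\]
Also $|(\tau_tf)(t)|=|f(t)|=O(r)$. By Lemma \ref{L:analytic}, a term of $D^j(a_t-a_{t'})$ in which $l$ derivatives fall on $g_i$ is $O(r^{i-j+l})\|D^lg_i\|$. This is $o(r^{k-j})$ for $l=0$ and $O(r^{k-j+1})$ for $l\ge1$, which proves \eqref{E:b}.

For \eqref{E:c}, write $a_t(p)=F(\tau_tp)$, where $F(f,h)=\rho_0(f)h$ is smooth on $\mathcal B\times\mathcal A$. Then
\[
 D^ja_t(p)=D^jF(\tau_tp)(\tau_t\,\cdot\,,\dots,\tau_t\,\cdot\,),
\]
and $\tau_tp\to p_1:=\tau_{\mu_0}p_0$. Expand $\tau_t-\tau_{\mu_0}$ in powers of $\lambda-\mu_0$ as above. The coefficient of $(\lambda-\mu_0)^i$ has operator norm $O(|t-\mu_0|^{k-i})$, which tends to zero unless $i=k$. So it suffices to show that, for $1\le j\le k$, the form $D^jF(p_1)$ vanishes when one of its arguments is $(\lambda-\mu_0)^k(\dot f,\dot h)$ with $\dot f,\dot h\in\VV$. Differentiating \eqref{E:weier} gives
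\[
 DF(f,h)\bigl[(\lambda-\mu_0)^k(\dot f,\dot h)\bigr]=\rho_0(f)\bigl[(\lambda-\mu_0)^k\bigl(\dot h-\dot f\diamond q(f)h\bigr)\bigr].
\]
The first component of $p_1$ vanishes at $\mu_0$. By Lemma \ref{L:analytic}, the right hand side therefore vanishes at $p_1$, together with its derivatives of order less than $k$. This proves \eqref{E:c}.

For a fixed $Q'$ we have, near $p$,
\[
 \rho=a_{\mu_{Q'}}+\sum_Q\chi_Q\,(a_{\mu_Q}-a_{\mu_{Q'}}+b_Q).
\]
So \eqref{E:chi} and \eqref{E:a}--\eqref{E:c} show that $D^j\rho(p)\to D^ja_{\mu_0}(p_0)$ for $0\le j\le k$. Evaluating \eqref{E:weier} at $\lambda=\mu_0$ gives $a_{\mu_0}(p_0)=h_0(\mu_0)=\rho(p_0)$. Thus $\rho$ is continuous, and its derivatives of order at most $k$ extend continuously to $\mathcal D\times\mathcal C$.

Finally, suppose that a continuous function is $C^1$ outside a closed $C^1$ submanifold of positive codimension, and that its derivative extends continuously. Then it is $C^1$ everywhere. Indeed, in a chart the submanifold lies in a hyperplane. The fundamental theorem of calculus holds on segments not contained in that hyperplane, and by continuity on all segments. Applying this successively to $\rho,D\rho,\dots,D^{k-1}\rho$ shows that $\rho$ is $C^k$.
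\end{proof}

\section{Reduction to a constant pair of matrices}\label{S:proofs}
\begin{Prop}\label{P:linear}
There is a $C^k$ map $\Psi$ from a neighborhood of $0$ in $C^k(J;\VV)$ to $\VV$ such that $\Psi(g)=g(0)+O(\|g\|^2)$ and
\[
 \dim\ker\bigl(\ell(\lambda)-g(\lambda)\bigr)=\dim\ker\bigl(\ell(\lambda)-\Psi(g)\bigr)\qquad\text{for all }\lambda\in J.
\]
\end{Prop}
\begin{proof}
Let $\rho$ be a bounded remainder map near $\ell$. For small $g$ consider the differential equation in $\VV$
\[
 c'(t)=-\rho\bigl(\ell-tg-c(t),\,g\bigr),\qquad c(1)=0 .
\]
The right hand side is $C^k$ in $(t,c,g)$, Lipschitz in $c$, and $O(\|g\|)$. Hence the solution exists for $0\le t\le1$, and $\Psi(g):=c(0)$ is a $C^k$ function of $g$. By boundedness of $\rho$ and \eqref{E:forced},
\[
 \Psi(g)=\rho(\ell,g)+O(\|g\|^2)=g(0)+O(\|g\|^2).
\]

Fix $g$ and $\lambda$, and put $v(t)=\ell(\lambda)-tg(\lambda)-c(t)$. Let $f_{t,v}$ be the function which differs from $\ell-tg$ by a constant and has the value $v$ at $\lambda$. Then $v'(t)=Z(t,v(t))$, where
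\[
 Z(t,v)=\rho(f_{t,v},g)-g(\lambda).
\]
This vector field is $C^1$ near the curve, and $Z(t,v)\in\TT(v)$ by \eqref{E:rem}.

Fix $t_0$. We show that $\dim\ker v(t)$ is constant near $t_0$, which is clear if $v(t_0)$ is injective. Otherwise apply Lemma \ref{L:schur} at $v(t_0)$. The nearby $v$ with $\dim\ker v=\dim\ker v(t_0)$ are the zeros of $S$. By Lemma \ref{L:onto} they form a submanifold, and by Lemma \ref{L:schur}(ii) its tangent space at $v$ is $\TT(v)$. So $Z$ is tangent to this submanifold. By uniqueness of solutions, $v(t)$ stays in it for $t$ near $t_0$. It follows that $\dim\ker v(0)=\dim\ker v(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $(A(W),B(W))=\Psi(g_W)$. This is a $C^k$ function of $W$, and \eqref{E:gW} gives the stated expansions. Propositions \ref{P:feshbach} and \ref{P:linear} give \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:normal}]
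Shrink $\OO$ so that the spectrum of $A(W)$ lies in the interior of $J$, and let $\Phi(W)=(A(W),B(W))^\circ$. Adding a scalar to $A$ only translates the unobservable eigenvalues. So Theorem \ref{T:main} gives
\[
 \MM\cap\OO=\Phi^{-1}(\Sigma),\qquad \MM_\nu\cap\OO=\Phi^{-1}(\Sigma_\nu),\qquad \Phi'(0)=\Lambda .
\]
Let $\Theta$ be a bounded right inverse of $\Lambda$. By the inverse function theorem, $W\mapsto(\Phi(W),W-\Theta\Lambda W)$ is the required diffeomorphism. It remains to prove (i)--(iii) for the model sets.

Let $v_*\in\Sigma_\nu$, and use the notation of Lemma \ref{L:onto}, with $\dim N_i=n_i$. If $v$ is near $v_*$, each of its unobservable eigenvalues is near some $\lambda_i$. The kernels belonging to those near $\lambda_i$ are mutually orthogonal, and $v_i$ has small norm on their sum. This sum therefore meets $E\ominus N_i$ trivially, and its dimension is at most $n_i$. Consequently a nearby $v\in\VV^\circ$ lies in $\Sigma_\nu$ if and only if, for each $i$,
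\[
 S_i(\ell(t_i)-v)=0\qquad\text{for some }t_i\text{ near }\lambda_i .
\]
By Lemma \ref{L:schur}(iii), the trace of the first component of this equation determines $t_i$ as a smooth function of $v$. What remains is the vanishing of the map
\[
 v\mapsto\bigl(S_i(\ell(t_i(v))-v)\bigr)_{i=1}^r\in\bigoplus_i\VV^\circ(N_i,\YY_i).
\]
This map is a submersion at $v_*$ by Lemma \ref{L:onto}. It is unchanged when a scalar is added to $A$, so its restriction to $\VV^\circ$ is also a submersion. Thus $\Sigma_\nu$ is a smooth submanifold. Its codimension is the real dimension of the target, which is \eqref{E:codim}.

Since $m\ge1$, every nonzero subspace of $E$ carries a dense set of pairs with no unobservable eigenvalue. It suffices to make the spectrum of $A$ simple and $B$ nonzero on each eigenvector. Take the direct sum of such a pair with a pair $(A_1,0)$, where $A_1$ has eigenvalues of multiplicities $\nu$, and subtract a scalar. This shows that $\Sigma_\nu\ne\emptyset$. As $\Sigma_\nu$ is a cone, (i) follows.

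Any element of $\Sigma$ is the direct sum of a pair $(\lambda,0)$ on a line and a pair on its orthogonal complement. Perturbing the second summand as above shows that $\Sigma_{(1)}$ is dense in $\Sigma$. It is open in $\Sigma$ by the dimension bound above. This proves (ii).

Near a point of $\Sigma_{(1,1)}$, the set $\Sigma$ is the union of the zero sets of the two components of the above submersion. These are transversal submanifolds of positive codimension. A $C^1$ submanifold containing both would have the whole space as its tangent space, and so would have interior points, which their union does not. Such points accumulate at $0$ when $n\ge2$, and (iii) follows.
\end{proof}

\section{Applications to double eigenvalues}\label{S:applications}
\begin{Ex}\label{Ex:two}
Consider the real case with $n=2$ and $m<\infty$. In an orthonormal basis $e_1,e_2$ of $E$ write
\[
 A=\begin{pmatrix}x&y\\y&-x\end{pmatrix},\qquad w=x+iy,\qquad b=Be_1+iBe_2\in\mathbb C^m .
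\]
The vector $(\cos\alpha,\sin\alpha)$ is an eigenvector of $A$ if and only if $e^{-2i\alpha}w$ is real. It lies in $\ker B$ if and only if $e^{-i\alpha}b$ is purely imaginary. Hence
\begin{equation}\label{E:cone}
 \Sigma=\{(w,b);\ e^{-2i\alpha}w\in\mathbb R\text{ and }e^{-i\alpha}b\in i\mathbb R^m\text{ for some }\alpha\}.
\end{equation}
Here $\Sigma_{(1,1)}=\{b=0,\ w\ne0\}$ and $\Sigma_{(2)}=\{0\}$. For $m=1$, $\Sigma$ is the cubic cone $\Im(\overline wb^2)=0$ in $\mathbb C^2$. This is the Friedrich--Wintgen relation \cite{FW}, and by Theorem \ref{T:normal} it holds exactly in suitable $C^k$ coordinates on $X$.
\end{Ex}

\begin{Ex}
We take the operator of \cite[Examples 2 and 3]{AHM}. Let $H=-\partial_z^2-\partial_\theta^2+V(z)$ on $L^2(\mathbb R\times S^1)$, where $V\in C_0^\infty(\mathbb R)$ is real. Assume that $-\partial_z^2+V$ has exactly one eigenvalue $e$, with $-1<e<0$, and let $\phi>0$ be the eigenfunction. For an integer $N\ge1$, the number $\lambda_0=N^2+e$ is a double embedded eigenvalue of $H$, with eigenfunctions
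\[
 \psi_1=\phi(z)\cos N\theta,\qquad\psi_2=\phi(z)\sin N\theta .
\]
Let $\HH_s$ be the $L^2$ space with weight $(1+z^2)^s$, where $s>k+\frac12$. Let $X$ consist of the real functions $W$ for which $(1+z^2)^sW$ is bounded. Conditions (H1)--(H4) are verified in \cite{AHM}, with $m=4N-2$. By separation of variables, the elements of $\Ran\delta(\lambda_0)$ contain only the frequencies $e^{ij\theta}$ with $|j|<N$.

We check (H5$^*$). A linear functional on $\VV^\circ$ is given by numbers $c_1,c_2$ and, through \eqref{E:T}, by real functions $u_1,u_2\in\Ran\delta(\lambda_0)$. It vanishes on the range of $\Lambda$ only if
\[
 c_1(\psi_1^2-\psi_2^2)+2c_2\psi_1\psi_2+u_1\psi_1+u_2\psi_2=0 .
\]
After division by $\phi$, with $u_\pm=(u_1\mp iu_2)/2$, this reads
\[
 \phi\,(c_1\cos2N\theta+c_2\sin2N\theta)+u_+e^{iN\theta}+u_-e^{-iN\theta}=0 .
\]
The frequencies of the three terms lie in the disjoint sets $\{\pm2N\}$, $[1,2N-1]$ and $[-2N+1,-1]$. So $c_1=c_2=0$ and $u_1=u_2=0$, and $\Lambda$ is onto.

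Near $0$, the set $\MM$ is therefore $C^k$ diffeomorphic to the product of a Banach space and the cone \eqref{E:cone} with $m=4N-2$. One simple eigenvalue survives on a manifold of codimension $4N-2$. Two simple eigenvalues survive on a manifold of codimension $8N-4$, and a double eigenvalue on a manifold of codimension $8N-2$. The manifolds found in \cite[Example 3]{AHM} have codimension $4N-1$.
\end{Ex}

\section{On the sharpness of the smoothness}\label{S:sharp}
In this section and the next we use a model of Friedrichs type. Let
\[
 \HH=\mathbb C^n\oplus L^2(\mathbb R^d),\qquad H=I\oplus(-\Delta),\qquad\lambda_0=1,
\]
with complex conjugation as the involution. Let $\HH_s=\mathbb C^n\oplus L^2_s$, where $L_s^2$ has the weight $(1+|x|^2)^s$. It is classical that $\text{(H3)}_k$ holds for $s>k+\frac12$; see \cite{Ag,JMP}. For $\phi\in L^2_s$ we have $\delta(\lambda)\phi=0$ if and only if the Fourier transform $\hat\phi$ vanishes on the sphere $|\xi|^2=\lambda$.

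When $n=1$, let $e$ be the unit vector of $\mathbb C$. For real $\phi\in L^2_s$ put $W_\phi=\langle e,\cdot\rangle\phi+\langle\phi,\cdot\rangle e$. Solving the eigenvalue equation shows that $\lambda$ near $1$ is an eigenvalue of $H+aP_0+W_\phi$ if and only if
\begin{equation}\label{E:friedrichs}
 \frac{\hat\phi}{|\xi|^2-\lambda}\in L^2\qquad\text{and}\qquad a=\lambda-1+\langle\phi,G(\lambda)\phi\rangle .
\end{equation}
For $k\ge1$, the first condition is equivalent to $\delta(\lambda)\phi=0$ by Lemma \ref{L:solve}.

\begin{Prop}
For every $k\ge0$ there is an example with $n=m=1$ which satisfies (H1), (H2), $\text{(H3)}_k$, (H4) and (H5$^*$), and which has the following property. If $k\ge1$, there is no neighborhood of $0$ in which $\MM$ is a $C^{k+1}$ submanifold. If $k=0$, there is no neighborhood of $0$ in which $\MM$ is closed.
\end{Prop}
\begin{proof}
Take $n=d=1$ and restrict to even functions, so that $m=1$. Let $k+\frac12<s<k+1$. Choose $\hat\phi_0$ and $\hat\phi_1$ real, even, compactly supported and smooth away from $\pm1$, such that near $\pm1$
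\[
 \hat\phi_0=1,\qquad\hat\phi_1=|\xi^2-1|^{k+1/2}.
\]
Then $\phi_0,\phi_1\in L^2_s$. Let $X$ consist of the operators $aP_0+W_\phi$ with $\phi=b\phi_0+c\phi_1$ and $(a,b,c)\in\mathbb R^3$. Condition (H5$^*$) holds since $\hat\phi_0(1)\ne0$. Fix a small $c\ne0$, and consider the curve
\[
 b(\lambda)=-c|\lambda-1|^{k+1/2},\qquad a(\lambda)=\lambda-1+\langle\phi,G(\lambda)\phi\rangle,\qquad\phi=b(\lambda)\phi_0+c\phi_1 .
\]

If $k\ge1$, this curve lies in $\MM$ by \eqref{E:friedrichs}. The function $a(\lambda)$ is $C^1$, with derivative close to $1$. Hence $|b|$ is comparable to $|a-a(1)|^{k+1/2}$ along the curve. By Theorem \ref{T:normal}, $\MM$ is near $0$ a graph $b=b(a,c)$, tangent to the plane $b=0$ at the origin. By Taylor's formula, the function $b(a,c)$ cannot be $C^{k+1}$ at $(a(1),c)$.

If $k=0$, the curve is continuous, and it lies in $\MM$ for $\lambda\ne1$. At its point $\lambda=1$ we have $\phi=c\phi_1$. The function $\hat\phi_1/(\xi^2-\lambda')$ is not in $L^2$ for any $\lambda'$ near $1$, so this point is not in $\MM$.
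\end{proof}

Thus Theorem \ref{T:main} fails for $k=0$, and neither theorem holds with a map of class $C^{k+1}$.

\section{The case of infinite multiplicity of the continuous spectrum}\label{S:infinite}
We keep the model of Section \ref{S:sharp}, now with $d\ge2$, $k\ge1$ and $s>k+\frac12$. Then $\Ran\delta(\lambda)$ is infinite dimensional. Theorem \ref{T:main} applies to every choice of $X$. Whether $\MM$ has the normal form of Theorem \ref{T:normal} depends on $X$.

\begin{Ex}
Let $n$ be arbitrary, let $\Omega\subset\mathbb R^d$ be a ball, and put $\mathcal K=\mathbb C^n\oplus L^2(\Omega)$. Let $X$ be the space of all bounded real self-adjoint operators on $\mathcal K$, extended by zero.

The operator $-\Delta-\lambda:H_0^2(\Omega)\to L^2(\Omega)$ is injective and has closed range. By Rellich's theorem, for $\lambda>0$ a square integrable solution of $(\Delta+\lambda)\psi=0$ outside $\Omega$ vanishes there. Together with Lemma \ref{L:solve}, this shows that the range just mentioned is $L^2(\Omega)\cap\ker\delta(\lambda)$.

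Let $\YY$ be the orthogonal complement of this range in $L^2(\Omega)$ for $\lambda=1$. It consists of the solutions of $(\Delta+1)y=0$ in $L^2(\Omega)$, so $\dim\YY=\infty$. For $\lambda$ near $1$, every $\phi\in L^2(\Omega)$ has a unique decomposition
\[
 \phi=(-\Delta-\lambda)\psi+y,\qquad\psi\in H^2_0(\Omega),\quad y\in\YY,
\]
depending smoothly on $\lambda$. Setting $T(\lambda)\phi=y$, and $T(\lambda)=0$ on $\mathbb C^n$, defines a channel map. The map $(A,B)\mapsto A+B+B^*$ is a bounded right inverse of $\Lambda$. Hence Theorem \ref{T:normal} applies with $m=\infty$.
\end{Ex}

We have not verified (H5$^*$) for spaces of multiplication operators when $m=\infty$. Our last result shows that having many perturbations is not enough.

\begin{Prop}
Let $n=1$ and $d\ge2$, and let $X$ be the space of all real self-adjoint elements of $\mathcal L(\HH_{-s},\HH_s)$. Then (H1), (H2) and $\text{(H3)}_k$ hold, and the vectors $We$, $W\in X$, span $\HH_s$. Nevertheless, there is no neighborhood of $0$ in which $\MM$ is a $C^1$ submanifold.
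\end{Prop}
\begin{proof}
Only the last claim needs proof. Suppose that $\MM$ is a $C^1$ submanifold near $0$. Apply Theorem \ref{T:main} with $T=\delta$. Since $B$ vanishes on $\MM$, every $W$ tangent to $\MM$ at $0$ satisfies $\delta(1)We=0$.

Let $a$ be small, and let $\phi\in L^2_s$ be real with $\delta(1+a)\phi=0$. By \eqref{E:friedrichs}, the curve
\[
 t\mapsto\bigl(a+t^2\langle\phi,G(1+a)\phi\rangle\bigr)P_0+tW_\phi
\]
lies in $\MM$. So $W_\phi$ is tangent to $\MM$ at $aP_0$. The tangent spaces of a $C^1$ submanifold vary continuously in norm. Hence the distance from $W_\phi$ to the tangent space at $0$ is at most $\omega(a)\|\phi\|_{L^2_s}$, where $\omega(a)\to0$ as $a\to0$ and $\omega$ does not depend on $\phi$. Applying these operators to $e$ and using the Sobolev trace theorem on the unit sphere, we obtain
\begin{equation}\label{E:trace}
 \bigl\|\hat\phi|_{S^{d-1}}\bigr\|_{H^{s-1/2}(S^{d-1})}\le C\omega(a)\|\phi\|_{L^2_s}.
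\end{equation}

Now take $|\xi_0|=1$ and a real radial $\zeta\in C_0^\infty(\mathbb R^d)$ with $\zeta(0)\ne0$, and put
\[
 \hat\phi_N(\xi)=\zeta(N(\xi-\xi_0))+\zeta(N(\xi+\xi_0)).
\]
For fixed $a\ne0$ and large $N$ we have $\delta(1+a)\phi_N=0$. By scaling, both norms in \eqref{E:trace} are comparable to $N^{s-d/2}$, with constants independent of $a$. This contradicts $\omega(a)\to0$.
\end{proof}

\end{document}
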